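\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\co}{\colon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title[Rational maps with four postcritical points]{Hurwitz classes and dynamic portraits of rational maps with four postcritical points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Floyd, Parry and Pilgrim classified the dynamic portraits of nearly Euclidean Thurston (NET) maps with given elementary divisors. We determine which of these are realized by rational maps. We also remove the NET hypothesis: with exactly five exceptions, of degrees 2 and 3, the portrait of every Thurston map with at most four postcritical points is the portrait of a rational map. The proofs rest on a characterization of the pure Hurwitz classes with four postcritical points which contain no rational map.
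\end{abstract}

\subjclass[2020]{Primary: 37F20; Secondary: 57M12, 30F60}
\keywords{Thurston map, dynamic portrait, Hurwitz class, NET map}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about the realization of dynamic portraits by rational maps. A \emph{Thurston map} is an orientation-preserving branched covering $f\co S^2\to S^2$ of degree $d\ge 2$ with finite postcritical set $P$. Its \emph{dynamic portrait} is the directed graph given by the action of $f$ on its critical and postcritical points, with edges weighted by local degrees. The map is \emph{NET} if $|P|=4$ and its critical points are simple. A NET map has \emph{elementary divisors} $(m,n)$, where $n\mid m$ and $mn=d$; see Section~\ref{sec:divisors}.

Floyd, Parry and Pilgrim \cite[Theorem 9.2]{fpp} proved the following. A graph which satisfies the evident degree and Riemann--Hurwitz conditions for a NET portrait of degree $mn$ is realized by a NET map with elementary divisors $(m,n)$ exactly when a parity condition holds: $(m,n)$ must be congruent modulo 2 to $(1,1)$, $(0,1)$ or $(0,0)$ according as 0, 2 or 3 postcritical points have only critical preimages. The maps which they construct need not be equivalent to rational maps.

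Floyd, Kim, Koch, Parry and Saenz \cite[\S 1]{fkkps} later asked which portraits can be realized only topologically. They showed that no polynomial portrait is of this kind. The answer is also known for non-Euclidean quadratic maps with at most four postcritical points (Kelsey and Lodge \cite{kl}) and for critically fixed maps \cite{cgnpp}. DeMarco, Koch and McMullen \cite{dkm} realize arbitrary dynamics on the postcritical set, but without control of the degree. Saenz and Samji \cite{ss} treat the opposite question for bicritical maps, namely which portraits have only unobstructed realizations.

We answer the question of \cite{fkkps} for at most four postcritical points, in every degree and for all local degrees. When $|P|=4$, let $V$ be the Klein group consisting of the identity and the three double transpositions of $P$. The following five NET portraits will be called \emph{sporadic}. In each of them $P$ is permuted by an element of $V$.
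\begin{enumerate}
\item Degree 2. The set $P$ consists of two 2-cycles, each containing one critical point.
\item Degree 3. The set $P$ consists of four fixed points, all critical.
\item Degree 3. The set $P$ consists of two 2-cycles, and all four points are critical.
\item Degree 3. The set $P$ consists of four fixed points, exactly one of them critical.
\item Degree 3. The set $P$ consists of two 2-cycles, and exactly one of the four points is critical.
\end{enumerate}
In the cubic cases each point of $P$ is the image of exactly one critical point, so these descriptions determine the portraits. All five are realized by NET maps, by the theorem of \cite{fpp} quoted above.

\begin{thm}\label{thm:main}
Let $\Gamma$ be the dynamic portrait of a Thurston map with at most four postcritical points. Then $\Gamma$ is the dynamic portrait of a rational map if and only if it is not sporadic.
\end{thm}

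That the first two sporadic portraits are not rational is known \cite{kl,cgnpp}, and completely obstructed cubic NET classes were observed in \cite{origami}. The point of the theorem is that the list is complete. In particular, in degree at least 4 there is no obstacle beyond the existence of a branched covering with the required branch data.

For NET maps we can prescribe the elementary divisors too. Combined with the parity condition, the next theorem is the rational version of \cite[Theorem 9.2]{fpp}.

\begin{thm}\label{thm:net}
Let $\Gamma$ be the dynamic portrait of a NET map with elementary divisors $(m,n)$. There is a rational map with portrait $\Gamma$ and elementary divisors $(m,n)$ if and only if neither of the following holds.
\begin{enumerate}
\item The portrait $\Gamma$ is sporadic.
\item The integers $m$ and $n$ are equal and odd, exactly one point of $P$ is critical, and on the other three points the dynamics agrees with an element of $V$.
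\end{enumerate}
\end{thm}

Statement 2 occurs for every odd $n\ge 3$. So in Theorem~\ref{thm:main} one cannot also prescribe the topological type of the covering, even at the cost of finitely many more exceptions.

\subsection*{Hurwitz classes}
Both theorems depend on Theorem~\ref{thm:hurwitz}, which characterizes the pure Hurwitz classes with four postcritical points containing no rational map. The moduli space correspondence of such a class must be that of a flexible Latt\`es map in which one marked point has been moved to a torsion point. This determines all of its multipliers.

The rigidity behind this has classical sources. The argument with Teichm\"uller discs is of the kind used by Earle and Kra \cite{ek} and by Earle, Kra and Krushkal$'$ \cite{ekk}. Its algebraic counterpart is Shioda's theorem that sections of elliptic modular surfaces are torsion \cite{sh}. The functions which arise are Picard's algebraic solutions of Painlev\'e VI \cite{ma}. We know of no earlier application of these facts to Thurston maps.

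\subsection*{More postcritical points}
Our results do not extend to $|P|\ge 5$. If $|P|$ is unrestricted, then there are infinitely many exceptions, for example the portraits of degree $d\ge3$ with $2d-2$ fixed critical points \cite{cgnpp,pp}. We do not know whether the number of exceptions is finite for each value of $|P|$.

\subsection*{Outline}
Section~\ref{sec:background} fixes notation. Section~\ref{sec:shear} studies shears, which preserve the portrait of a map but may change its Hurwitz class. Section~\ref{sec:hurwitz} characterizes the classes without rational maps. Section~\ref{sec:mult} uses shears to bound the degree of a portrait which is not rational. Sections~\ref{sec:portraits} and~\ref{sec:divisors} prove Theorems~\ref{thm:main} and~\ref{thm:net}.

\section{Background}\label{sec:background}

We take $S^2$ to be the quotient of $\bbR^2$ by the maps $x\mapsto 2\lambda\pm x$ with $\lambda\in\bbZ^2$, and we let $\pi\co\bbR^2\to S^2$ be the quotient map. The set $P=\pi(\bbZ^2)$ consists of
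\[
p_0=\pi(0,0),\quad p_1=\pi(1,0),\quad p_2=\pi(0,1),\quad p_3=\pi(1,1).
\]
After conjugation, every Thurston map with four postcritical points has postcritical set $P$. To \emph{change coordinates} is to conjugate by the homeomorphism induced by an element of $\SL(2,\bbZ)$. This homeomorphism fixes $p_0$ and permutes the other three points.

A simple closed curve in $S^2-P$ is \emph{essential} if it divides $P$ into two pairs. Disjoint essential curves are isotopic. Let $\gamma\in\bbZ^2$ be primitive. The lines with direction $\gamma$ through points of $\bbZ^2$ map onto two segments in $S^2$, whose complement is an open Euclidean cylinder. We also write $\gamma$ for its core curve, and we write $[\gamma]$ for the partition of $P$ which this curve induces. The three partitions of $P$ into pairs correspond to the three nonzero values of $\gamma$ modulo 2. A permutation of $P$ lies in $V$ if and only if it preserves each of these partitions. For any four points of $\rs$, every element of $V$ is induced by a M\"obius transformation.

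Let $f$ be a Thurston map with postcritical set $P$. The components of the preimage of the above cylinder are the \emph{$\gamma$-cylinders} of $f$, and their cores are the \emph{lifts} of $\gamma$. The \emph{multiplier} $\delta_f(\gamma)$ is the sum of the reciprocals of the degrees of the essential lifts. We call $(1,0)$ \emph{horizontal}.

For $\tau\in\bbH$, the coordinate $x+y\tau$ on $\bbR^2$ gives a complex structure on $S^2$, also denoted by $\tau$. This identifies $\bbH$ with the Teichm\"uller space of $(S^2,P)$. Pullback of structures defines a holomorphic map $\sigma_f\co\bbH\to\bbH$ \cite{dh}. Let $\varphi_\tau$ and $\psi_\tau$ be the maps $S^2\to\rs$ which uniformize $\tau$ and $f^*\tau$ and send $p_1,p_2,p_3$ to $0,1,\infty$. Put
\[
Y(\tau)=\varphi_\tau(p_0),\qquad X_f(\tau)=\psi_\tau(p_0)=Y(\sigma_f(\tau)).
\]
Then $Y\co\bbH\to\bbC-\{0,1\}$ is a universal covering. The function $X_f$ is invariant under a subgroup of finite index in $\SL(2,\bbZ)$, that of the liftable pure mapping classes \cite{kps}.

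As in \cite{fpp}, a Thurston map $F$ is in the \emph{pure Hurwitz class} of $f$ if $F\circ\psi=\phi\circ f$ for orientation-preserving homeomorphisms $\phi$ and $\psi$ which agree on $P$ and carry it to the postcritical set of $F$. Such maps have the same portrait. We say that $f$ is \emph{completely obstructed} if its pure Hurwitz class contains no rational map. The next lemma is standard.

\begin{lemma}\label{lemma:fixed}
The map $f$ is completely obstructed if and only if $X_f(\tau)\ne Y(\tau)$ for every $\tau\in\bbH$.
\end{lemma}

\begin{proof}
The map $\varphi_\tau\circ f\circ\psi_\tau^{-1}$ is rational. If $X_f(\tau)=Y(\tau)$, then $\varphi_\tau$ and $\psi_\tau$ agree on $P$, and so this map is in the class of $f$. Conversely, suppose that $F\circ\psi=\phi\circ f$ as above with $F$ rational. After a M\"obius conjugation, $\phi$ is isotopic rel $P$ to some $\varphi_\tau$. Lifting the isotopy shows that $\psi$ is isotopic rel $P$ to $\psi_\tau$. Hence $X_f(\tau)=Y(\tau)$.
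\end{proof}

For $u\in\bbR^2-\bbZ^2$, define
\[
X_u(\tau)=\varphi_\tau(\pi(u)).
\]
This holomorphic function never equals $0$, $1$, $\infty$ or $Y(\tau)$. Replacing $u$ by $2\lambda\pm u$ does not change it. A change of coordinates by $A\in\SL(2,\bbZ)$ replaces $u$ by $Au$. It reparametrizes $\bbH$ and postcomposes $Y$, $X_f$ and $X_u$ with one and the same M\"obius transformation preserving $\{0,1,\infty\}$.

\begin{lemma}\label{lemma:theta}
Let $u=(a,b)\in\bbR^2-\bbZ^2$ with $0\le b\le 1$. As $\operatorname{Im}\tau\to\infty$, we have $Y\sim 16e^{\pi i\tau}$ and
\[
X_u\sim
\begin{cases}
\cos^2(\pi a/2)\,Y & \text{if } b=0,\\
4e^{-\pi ia}e^{\pi i(1-b)\tau} & \text{if } 0<b<1,\\
1/\cos^2(\pi a/2) & \text{if } b=1.
\end{cases}
\]
In the first and last cases, $0<\cos^2(\pi a/2)<1$.
\end{lemma}

\begin{proof}
Put $q=e^{\pi i\tau}$ and $\zeta=e^{\pi i(x+y\tau)}$. Then
\[
\varphi_\tau(\pi(x,y))=c\,\frac{(1+\zeta)^2}{\zeta}\prod_{\ell\ge1}
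\frac{(1+q^{2\ell}\zeta)^2(1+q^{2\ell}/\zeta)^2}{(1+q^{2\ell-1}\zeta)^2(1+q^{2\ell-1}/\zeta)^2}
\]
for some $c=c(\tau)$, because both sides are invariant under $\zeta\mapsto q^2\zeta$ and have the same divisor. The value at $\zeta=q$ is 1, so $c\sim4q$. Now substitute $\zeta=1$ and $\zeta=e^{\pi i(a+b\tau)}$. The last assertion holds because $a\notin\bbZ$ when $b\in\bbZ$.
\end{proof}

\section{Shears}\label{sec:shear}

In this section $f$ is a Thurston map with postcritical set $P$. Let $Z_1,\dots,Z_r$ be its horizontal cylinders, let $k_j$ be the degree of $Z_j$, and let $I$ be the set of indices of the essential ones. So the horizontal multiplier is $\delta=\sum_{j\in I}1/k_j$.

The map $(x,y)\mapsto(x+2y,y)$ induces a Dehn twist $T$ of $S^2$. It fixes the two horizontal segments pointwise, and $T^*\tau=\tau+2$. For $t=(t_1,\dots,t_r)\in\bbZ^r$, define the \emph{shear} $f_t$ by
\[
f_t=T^{t_j}\circ f\ \text{ on } Z_j,\qquad f_t=f\ \text{ off } Z_1\cup\dots\cup Z_r.
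\]
This is a branched covering with the same critical points as $f$, and with the same values and local degrees on $f^{-1}(P)$. Hence $f_t$ is a Thurston map with the same portrait as $f$. It has the same horizontal cylinders, with the same degrees.

For $t=0$ the next lemma is the familiar description of the correspondence near a cusp; compare \cite[\S 9]{kps}. We need its dependence on $t$.

\begin{lemma}\label{lemma:cusp}
The following statements hold as $\operatorname{Im}\tau\to\infty$.
\begin{enumerate}
\item If $\delta=0$, then $X_f$ has a limit in $\bbC-\{0,1\}$.
\item If $\delta>0$ and the essential horizontal lifts induce the partition $[(1,0)]$, then there is $C\ne0$ such that for every $t$,
\[
X_{f_t}(\tau)\sim C\exp\Bigl(2\pi i\sum_{j\in I}t_j/k_j\Bigr)e^{\pi i\delta\tau}.
\]
\item If $\delta>0$ and these lifts induce another partition, then $X_f$ tends to $1$ or $\infty$.
\end{enumerate}
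\end{lemma}

\begin{proof}
Given $(\tau_1,\dots,\tau_r)\in\bbH^r$, put the structure $f^*\tau_j$ on $Z_j$ for each $j$. Relative to $f^*i$, this is a Beltrami coefficient of norm less than 1 which depends holomorphically on the $\tau_j$. We obtain a holomorphic map $\Sigma\co\bbH^r\to\bbH$ into Teichm\"uller space, and
\[
\sigma_{f_t}(\tau)=\Sigma(\tau+2t_1,\dots,\tau+2t_r).
\]
Adding $2k_j$ to $\tau_j$ pulls the structure back by the lift of $T^{k_j}$ to $Z_j$. This lift is one Dehn twist about the core of $Z_j$, in the same sense as $T$. It is trivial rel $P$ unless $j\in I$.

Choose $A\in\SL(2,\bbZ)$ which carries the horizontal curve to the class of the essential lifts. We take $A=1$ in case 1, and we can take $A\equiv1$ modulo 2 in case 2. Let $\Sigma'=A^*\Sigma$. Adding $2k_j$ to $\tau_j$ adds 2 to $\Sigma'$ if $j\in I$ and leaves $\Sigma'$ unchanged otherwise.

So $e^{\pi i\Sigma'}$ is a holomorphic function of the variables $z_j=e^{\pi i\tau_j/k_j}$ on a product of punctured discs. It has no zeros, and its modulus is less than 1. It therefore extends to the polydisc, with modulus still less than 1. Its order along $z_j=0$ is its winding number about this hyperplane, which is 1 if $j\in I$ and 0 otherwise. Hence it is $\prod_{j\in I}z_j$ times a function without zeros. Thus
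\[
\Sigma'(\tau_1,\dots,\tau_r)=\sum_{j\in I}\tau_j/k_j+c+o(1)
\]
as all $\operatorname{Im}\tau_j\to\infty$, where $c$ is a constant and $c\in\bbH$ if $I$ is empty. This gives statement 1.

In case 2 we have $Y\circ\Sigma=Y\circ\Sigma'$, and statement 2 follows from $Y\sim16e^{\pi i\tau}$. In case 3 the curve which is pinched pairs $p_0$ with $p_2$ or $p_3$, so $Y\circ\Sigma$ tends to $1$ or $\infty$. This proves Lemma~\ref{lemma:cusp}.
\end{proof}

\section{Completely obstructed Hurwitz classes}\label{sec:hurwitz}

For $x\in\bbR$, let $\|x\|\in[0,1]$ be the distance from $x$ to $2\bbZ$.

\begin{thm}\label{thm:hurwitz}
Let $f$ be a Thurston map with postcritical set $P$. The following statements are equivalent.
\begin{enumerate}
\item The map $f$ is completely obstructed.
\item There is $u\in\bbQ^2-\bbZ^2$ such that $X_f=X_u$.
\item There is $u\in\bbQ^2-\bbZ^2$ such that for every primitive $\gamma\in\bbZ^2$,
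\[
\delta_f(\gamma)=1-\|\det(\gamma,u)\|
\]
and every essential lift of $\gamma$ induces the partition $[\gamma]$.
\end{enumerate}
The same $u$ serves in statements 2 and 3.
\end{thm}

\begin{proof}
Statement 2 implies statement 1 by Lemma~\ref{lemma:fixed}.

Assume statement 1. In this paragraph we show that $X_f=X_u$ for some real $u$. By Lemma~\ref{lemma:fixed}, the five points $0,1,\infty,Y(\tau),X_f(\tau)$ are distinct for all $\tau$. Choose $u\in\bbR^2-\bbZ^2$ with $X_u(i)=X_f(i)$, and let $P'=P\cup\{\pi(u)\}$. The five points define a holomorphic map from $\bbH$ to the moduli space of $(S^2,P')$. Lift it to a map $\kappa$ into the Teichm\"uller space of $(S^2,P')$ with $\kappa(i)=[\varphi_i]$. Composing $\kappa$ with the map which forgets $\pi(u)$ gives a lift of $Y$ fixing $i$, and this is the identity of $\bbH$. By Royden's theorem \cite{ro,ekk}, holomorphic maps between these Teichm\"uller spaces do not increase Teichm\"uller distance. So $\kappa(\tau)$ has a normalized representative $\phi$ such that the dilatation of $\phi\circ\varphi_i^{-1}$ is at most that of $\varphi_\tau\circ\varphi_i^{-1}$. These two maps are isotopic rel $\varphi_i(P)$. The second is affine in the flat coordinates, so it is a Teichm\"uller map. By Teichm\"uller's uniqueness theorem, $\phi=\varphi_\tau$. Therefore $X_f(\tau)=\phi(\pi(u))=X_u(\tau)$.

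Next suppose that $X_f=X_u$ with $u$ real, and let $\gamma$ be primitive. Change coordinates so that $\gamma$ is horizontal. We may assume that $u=(a,b)$ with $0\le b\le1$, so that $b=\|\det(\gamma,u)\|$. Compare Lemmas~\ref{lemma:theta} and~\ref{lemma:cusp}. If $b<1$, then $X_f\to0$, so we are in case 2 of Lemma~\ref{lemma:cusp} and $\delta_f(\gamma)=1-b$. If $b=1$, then we are in case 1 and $\delta_f(\gamma)=0$. So the conclusions of statement 3 hold for $u$. Multipliers are rational, so taking $\gamma=(1,0)$ and $\gamma=(0,1)$ shows that $u\in\bbQ^2$. Thus statement 1 implies statement 2, and statement 2 implies statement 3.

Finally assume statement 3. Since $u$ is rational, $X_u$ is invariant under a congruence subgroup. So the functions $X_f/X_u$ and $(X_f-1)/(X_u-1)$ descend to the quotient of $\bbH$ by a subgroup of finite index in $\SL(2,\bbZ)$. By Lemmas~\ref{lemma:theta} and~\ref{lemma:cusp}, both have finite nonzero limits at the cusp $\infty$. A change of coordinates moves any other cusp to $\infty$, and it replaces these two functions by products of their integer powers. So both have finite nonzero limits at every cusp, and they are constants $c$ and $c'$. Then $cX_u-1=c'(X_u-1)$. The function $X_u$ is not constant, since it tends to $0$, $1$ or $\infty$ at the cusp of a primitive $\gamma$ parallel to $u$. Hence $c=c'=1$. This proves Theorem~\ref{thm:hurwitz}.
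\end{proof}

Suppose that $f$ is completely obstructed. Let $N=N(f)$ be the order of $u$ in $\bbR^2/2\bbZ^2$. Then $N\ge3$. The group $\SL(2,\bbZ)$ is transitive on the elements of order $N$. So we can choose coordinates in which $u=(2/N,0)$, and then
\begin{equation}\label{eq:normal}
\delta_f(1,0)=1,\qquad \delta_f(j,1)=1-2/N\quad\text{for all } j\in\bbZ.
\end{equation}

\begin{remark}
Every $u$ occurs. Let $L$ be the flexible Latt\`es map induced by $x\mapsto Nx$. Let $h$ be an orientation-preserving homeomorphism which fixes $p_1,p_2,p_3$ and takes $p_0$ to $\pi(u)$. Then $f=L\circ h$ has postcritical set $P$. Moreover $\psi_\tau=\varphi_\tau\circ h$, and so $X_f=X_u$.
\end{remark}

Complete obstruction is easily destroyed by shearing.

\begin{cor}\label{cor:shear}
Suppose that $\delta_f(1,0)=1$ and that $f$ and $f_t$ are both completely obstructed. Then $\sum_{j\in I}t_j/k_j\in\bbZ$.
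\end{cor}

\begin{proof}
Both maps have horizontal multiplier 1. By Theorem~\ref{thm:hurwitz} and the case $b=0$ of Lemma~\ref{lemma:theta}, both $X_f/Y$ and $X_{f_t}/Y$ have positive real limits as $\operatorname{Im}\tau\to\infty$. By statement 2 of Lemma~\ref{lemma:cusp}, the ratio of these limits is $\exp(2\pi i\sum_{j\in I}t_j/k_j)$.
\end{proof}

\section{Curves with multiplier 1}\label{sec:mult}

Throughout this section $\Gamma$ is the portrait of a Thurston map with four postcritical points, and no rational map has portrait $\Gamma$. So every Thurston map which realizes $\Gamma$ is completely obstructed, and so are its shears. The goal is to show that $\Gamma$ is a NET portrait of degree 2 or 3. We write $\gamma_j=(j,1)$.

\begin{lemma}\label{lemma:levy}
Let $f$ realize $\Gamma$. Then $N(f)\in\{3,4\}$. If $\delta_f(1,0)=1$, then the following statements hold.
\begin{enumerate}
\item There is exactly one essential horizontal cylinder $Z_0$, and its degree is 1.
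\item Each $\gamma_j$ has exactly one essential lift $\widetilde\gamma_j$, and no other lift of $\gamma_j$ crosses $Z_0$. The degree of $\widetilde\gamma_j$ is 3 if $N(f)=3$ and 2 if $N(f)=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\delta_f(1,0)=1$. Shear one essential cylinder once. Corollary~\ref{cor:shear} shows that its degree is 1. This gives statement 1.

An essential lift of $\gamma_j$ induces the partition $[\gamma_j]\ne[(1,0)]$. So it crosses the core of $Z_0$, and it does so at least twice. But $Z_0$ has degree 1, so all of $f^{-1}(\gamma_j)$ crosses this core only twice. Hence $\gamma_j$ has at most one essential lift, and if it has one, then no other lift crosses $Z_0$.

Apply this in the coordinates of \eqref{eq:normal}. We find that $1-2/N$ is the reciprocal of an integer, so $N\in\{3,4\}$. Now in any coordinates with $\delta_f(1,0)=1$ we have $u\equiv(\pm2/N,0)$ modulo $2\bbZ^2$. So $\delta_f(\gamma_j)$ is $1/3$ if $N=3$ and $1/2$ if $N=4$. This gives statement 2.
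\end{proof}

We next set up the combinatorics. Let $f$ realize $\Gamma$, with $\delta_f(1,0)=1$. Until the end of this section, cylinders are horizontal unless stated otherwise. Let $G$ be the preimage under $f$ of the two horizontal segments. It is a graph with vertex set $f^{-1}(P)$, in which the valence of a vertex is its local degree. Since $S^2$ is a sphere, the components of $G$ and the cylinders are the vertices and edges of a tree.

A cylinder of degree $k$ is isometric to $(\bbR/2k\bbZ)\times(0,1)$. Each of its two ends is divided into $2k$ unit intervals, which we call \emph{sides}. Every edge of $G$ has two sides. After choosing one end as the bottom, we number the sides at both ends by $\bbZ/2k\bbZ$, with top side $i$ vertically above bottom side $i$. We represent $\gamma_j$ by the geodesic through the midpoints of the two horizontal segments. Its lifts then cross a cylinder from bottom side $i$ to top side $i+j$. A lift of degree $\ell$ makes $2\ell$ crossings of cylinders.

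We will use the following consequence of planarity.
\begin{itemize}
\item[$(*)$] Let $i$ and $i'$ be distinct top sides of a cylinder $Z$. Suppose that they belong to the same edge, or that the other sides of their edges lie in one cylinder $Z'\ne Z$. Then two top sides of $Z$ which are separated by $i$ and $i'$ belong to edges with no common vertex.
\end{itemize}
Indeed, join the midpoints of $i$ and $i'$ by an arc in $Z$ and, in the second case, also by an arc in $Z'$. The resulting Jordan curve separates the two edges in question.

Each end of $Z_0$ has two sides. We say that the end is \emph{folded} if they belong to the same edge. This edge is then a whole component of $S^2-Z_0$. Since $Z_0$ is essential, its endpoints are noncritical points of $P$, and they form one pair of the partition $[(1,0)]$. If the end is not folded, then its sides belong to distinct edges $E_1$ and $E_2$ with the same endpoints. These endpoints are critical.

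Delete from $\widetilde\gamma_j$ its two crossings of $Z_0$. At each end of $Z_0$ there remains a path which joins the two sides of that end. It gives a closed walk in the tree, so it makes an even number $2l$ of crossings, and $l=0$ exactly when the end is folded. By Lemma~\ref{lemma:levy}, the unordered pair of values of $l$ is $(1,0)$ if $N=4$, and it is $(1,1)$ or $(2,0)$ if $N=3$. The pair is determined by $N$ and by which ends are folded, so it does not depend on $j$. We call it the \emph{type} of the horizontal curve. By changing coordinates, we assign a type to every curve with multiplier 1.

\begin{lemma}\label{lemma:short}
If a curve with multiplier 1 has type $(1,0)$, then $\deg(f)=2$. If it has type $(1,1)$, then $\deg(f)=3$ and the critical points of $f$ are simple.
\end{lemma}

\begin{proof}
Consider an end of $Z_0$ with $l=1$. A closed walk of length 2 in a tree traverses one edge twice. So the other sides of $E_1$ and $E_2$ are bottom sides, say $0$ and $e$, of one cylinder $Z$. Let $k$ be its degree. Following the path from both of its endpoints, we see that top sides $j$ and $j+e$ of $Z$ belong to the same edge. This is true for all $j$, so $2e\equiv0$ and $e\equiv k$ modulo $2k$. If $k>1$, then the pairs $\{0,k\}$ and $\{1,k+1\}$ contradict $(*)$. So $k=1$.

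Hence beyond this end of $Z_0$ there are only the bigon $E_1\cup E_2$, one cylinder of degree 1, and a single edge closing the top of that cylinder. The degree of $f$ is the sum of the degrees of the cylinders, so the lemma follows.
\end{proof}

\begin{prop}\label{prop:degree}
The portrait $\Gamma$ has degree 2 or 3, and its critical points are simple.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lemma:short}, every map which realizes $\Gamma$ has $N=3$, and all of its curves with multiplier 1 have type $(2,0)$. Let $f$ be such a map, with $\delta_f(1,0)=1$. Two points of $P$ lie on the folded end of $Z_0$. Call the other two $v$ and $w$. Let $\alpha_j$ be the subpath of $\widetilde\gamma_j$ with four crossings which begins on $E_1$ and ends on $E_2$. Let $D_j$ be the edge of $G$ between its second and third crossings.

In this paragraph we prove the following claim: \emph{one endpoint of $D_j$ has valence 1 and is either $v$ or $w$.} Since $u\equiv(\pm2/3,0)$, the curve $\beta=(3j+1,3)$ has multiplier 1. So the essential $\beta$-cylinder has a folded end. This is a segment with direction $\beta$ which joins two noncritical points of $P$ forming a pair of $[\beta]$. As $[\beta]\ne[(1,0)]$, the segment runs from a point of the folded end of $Z_0$ to $v$ or $w$. Take the folded end as the bottom of $Z_0$, and develop the segment in the plane. It starts at the left endpoint of a side, while $\widetilde\gamma_j$ passes through the midpoint of that side. At heights 0, 1, 2 and 3, its horizontal displacement from $\widetilde\gamma_j$ is $-\frac12$, $-\frac16$, $\frac16$ and $\frac12$. So it crosses the same edges as $\widetilde\gamma_j$ at heights 1 and 2, and it ends at an endpoint of $D_j$. This proves the claim.

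It follows that the two sides of $D_j$ are consecutive sides at one end of a cylinder $Z_j'$, which contains the second and third crossings of $\alpha_j$. Because the walk takes place in a tree, the first and fourth crossings also lie in one cylinder $Z$. The other sides of $E_1$ and $E_2$ are thus bottom sides, say $0$ and $e$, of $Z$. Neither $Z$ nor $e$ depends on $j$. Let $k$ be the degree of $Z$. Following $\alpha_j$ from both endpoints gives the next statement.
\begin{itemize}
\item[$(**)$] For every $j$, the edges of top sides $j$ and $j+e$ of $Z$ have their other sides consecutive in $Z_j'$. In particular, these edges have a common vertex.
\end{itemize}

\emph{Case 1: $Z'=Z_j'$ is different from $Z$ for some $j$.} The cylinder $Z'$ is inessential, so at most one of $v$ and $w$ lies beyond it. Shear $Z'$ once. The new map realizes $\Gamma$ and has the same graph $G$ and the same essential cylinder $Z_0$, so the claim applies to it. The two halves of its path $\alpha_j$ enter $Z'$ through the same sides as before, but the pair of sides which they reach is shifted by 2. Both the old pair and the new pair are the sides of the edge ending at the one point of $P$ beyond $Z'$. So a pair of consecutive sides of $Z'$ is invariant under a shift by 2. Hence $Z'$ has degree 1.

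Thus exactly two top sides of $Z$ are adjacent to $Z'$, namely $j$ and $j+e$. Applying $(**)$ to $j+e$ shows that $j+2e\equiv j$, and so $e\equiv k$ modulo $2k$. If $k>1$, then by $(*)$ the edges of top sides $j+1$ and $j+1+k$ have no common vertex. This contradicts $(**)$, so $k=1$. Now the only cylinders are $Z_0$, $Z$ and $Z'$. They have degree 1 and meet along bigons. So $f$ is a cubic with simple critical points, contrary to assumption.

\emph{Case 2: $Z_j'=Z$ for all $j$.} The edges of $G$ then pair the top sides of $Z$ with one another. By $(*)$ no two pairs interlace, so some pair has the form $\{i,i+1\}$. The path $\alpha_i$ goes from bottom side $0$ to top side $i$ and then from top side $i+1$ to bottom side $1$. The path $\alpha_{i+1}$ goes from bottom side $0$ to top side $i+1$ and then from top side $i$ to bottom side $-1$. So $D_i$ and $D_{i+1}$ are the edges of bottom sides $1$ and $-1$.

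Each of these edges has an endpoint of valence 1, so neither is $E_1$ or $E_2$. Since $E_1$ is the edge of bottom side $0$, they are attached to the two different endpoints of $E_1$. By the claim, $D_i\cup E_1\cup D_{i+1}$ is an arc from $v$ to $w$. The curve $\widetilde\gamma_i$ meets the component of $G$ containing this arc only at the midpoints of $E_1$, $D_i$ and $E_2$. So it crosses the arc exactly twice, and it does not separate $v$ from $w$. It therefore induces the partition $[(1,0)]$, whereas by Theorem~\ref{thm:hurwitz} it induces $[\gamma_i]$.

Both cases are impossible. This proves Proposition~\ref{prop:degree}.
\end{proof}

\section{Dynamic portraits}\label{sec:portraits}

We first treat the sporadic portraits. The reduction by a M\"obius transformation in the next proof is also used in \cite{kl}.

\begin{lemma}\label{lemma:sporadic}
No rational map has a sporadic portrait.
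\end{lemma}

\begin{proof}
Suppose that a rational map has a sporadic portrait. Postcompose it with the M\"obius transformation which induces the same element of $V$ on its postcritical set $P$. We obtain a rational map $F$ with the same critical points which fixes the four points of $P$. This is impossible in degree 2. In degree 3, the four points of $P$ are all of the fixed points of $F$, and all are critical values. They cannot all be critical points, because the multipliers $\lambda$ of the fixed points satisfy $\sum1/(1-\lambda)=1$ \cite[\S12]{mi}.

So exactly one point of $P$ is critical. Put it at $\infty$, and put the other pole of $F$ at $0$. After scaling,
\[
F(z)=z+\frac{(z-z_1)(z-z_2)(z-z_3)}{z},
\]
where $z_1,z_2,z_3$ are the other points of $P$. Now
\[
F(z)-z_1=\frac{(z-z_1)\bigl(z+(z-z_2)(z-z_3)\bigr)}{z}.
\]
Since $z_1$ is a critical value but not a critical point, the quadratic factor has a double root. This means that
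\[
(z_2-z_3)^2=2(z_2+z_3)-1.
\]
Likewise $(z_1-z_3)^2=2(z_1+z_3)-1$. Subtracting and dividing by $z_2-z_1$ gives $z_1+z_2-2z_3=2$. The same equation holds for the cyclic permutations of the indices, and the sum of the three equations is $0=6$. This proves Lemma~\ref{lemma:sporadic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Thurston map with at most three postcritical points is equivalent to a rational map, since its Teichm\"uller space is a point. In view of Lemma~\ref{lemma:sporadic}, it remains to show that a portrait $\Gamma$ as in Section~\ref{sec:mult} is sporadic.

Let $f$ realize $\Gamma$, in the coordinates of \eqref{eq:normal}. By Proposition~\ref{prop:degree}, $f$ is a NET map of degree $d\in\{2,3\}$. If $N=4$, then $d=2$ by Lemma~\ref{lemma:short}. If $N=3$, then $d=3$ by Lemma~\ref{lemma:levy}. In both cases the essential lifts of $\gamma_0$ and $\gamma_1$ have degree $d$, so they are the full preimages of these curves. They induce the partitions $[\gamma_0]$ and $[\gamma_1]$. So for each of these two partitions, two points of $P$ are paired if and only if their images are equal or paired. Any two points of $P$ are separated by one of the two partitions, so $f|_P$ is injective. It preserves two of the partitions and hence all three. Thus $f|_P\in V$.

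Suppose that $d=2$. Each critical value has only one preimage, so both critical points lie in $P$. Every cycle in $P$ contains a critical point, because $P$ is the postcritical set and $f$ permutes it. So $\Gamma$ is the first sporadic portrait.

Suppose that $d=3$. We must show that $P$ contains one or four critical points. The curves $(1,0)$, $(1,3)$ and $(2,3)$ have multiplier 1 and induce all three partitions. Let $\gamma$ be one of them. Every point of $P$ has one critical preimage and one noncritical preimage, and $\gamma$ has a lift of degree 1. So the preimage of each of the two segments with direction $\gamma$ consists of a bigon and a single edge. These four components occur in a chain $G_0,G_1,G_2,G_3$, separated by three $\gamma$-cylinders of degree 1. Here $G_0$ and $G_3$ are the single edges, $G_0$ and $G_2$ lie over one segment, and $G_1$ and $G_3$ lie over the other. The critical points are the vertices of $G_1$ and $G_2$. Exactly one point of $P$ lies over each endpoint of each segment.

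If $P$ contains no critical point, then all three cylinders are essential and $\delta_f(\gamma)=3$. If $P$ contains exactly three critical points, then no cylinder is essential and $\delta_f(\gamma)=0$. If $P$ contains exactly two, choose $\gamma$ so that $[\gamma]$ separates them. Then each $G_i$ contains one point of $P$. The essential lift pairs the points in $G_0$ and $G_1$. Their images are separated by $[\gamma]$, and so are the points themselves because $f|_P\in V$. This contradicts Theorem~\ref{thm:hurwitz}.

So $\Gamma$ is sporadic. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Elementary divisors}\label{sec:divisors}

We recall the structure of NET maps from \cite{cfpp} and \cite[\S\S 2, 6]{fpp}. For a sublattice $\Lambda\subseteq\bbZ^2$, let $S_\Lambda$ be the quotient of $\bbR^2$ by the maps $x\mapsto2\lambda\pm x$ with $\lambda\in\Lambda$. Let $\rho\co S_\Lambda\to S^2$ be the natural map. Every NET map is conjugate to a map $f=\rho\circ h$ with postcritical set $P$, where $h\co S^2\to S_\Lambda$ is an orientation-preserving homeomorphism. Its elementary divisors are defined by
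\[
\bbZ^2/\Lambda\cong(\bbZ/m\bbZ)\oplus(\bbZ/n\bbZ),\qquad n\mid m.
\]
They are unchanged when $f$ is replaced by a NET map obtained by composing it on either side with orientation-preserving homeomorphisms. The set $\rho^{-1}(P)$ is the image of $\bbZ^2$, and its noncritical points are the four points in the image of $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:net}]
We first show that statements 1 and 2 prevent rational realization. For statement 1 this is Lemma~\ref{lemma:sporadic}. Suppose that statement 2 holds for a rational map $F$. We may write $F=\rho\circ h$ with $\Lambda=n\bbZ^2$, where $S^2$ and $S_\Lambda$ carry the structures given by some $\tau$ and $h$ is conformal. The map $x\mapsto x/n$ induces a conformal isomorphism $\mu\co S_\Lambda\to S^2$. Since $n$ is odd, $\mu$ agrees with $\rho$ on the image of $\Lambda$. So $M=\mu\circ h$ is a M\"obius transformation which agrees with $F$ on the four noncritical points of $F^{-1}(P)$ and maps them onto $P$. Three of these points lie in $P$, and on them $M$ agrees with an element of $V$. So $M$ is the M\"obius transformation which induces that element, and $M^{-1}(P)=P$. Then no point of $P$ is critical, a contradiction.

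Conversely, suppose that no rational map has portrait $\Gamma$ and elementary divisors $(m,n)$. If $d\le3$, then $d$ determines $(m,n)$, and $\Gamma$ is sporadic by Theorem~\ref{thm:main}. So assume that $d\ge4$. We will prove statement 2.

Every NET map with portrait $\Gamma$ and elementary divisors $(m,n)$ is completely obstructed. Let $f=\rho\circ h$ be one of them, in the coordinates of \eqref{eq:normal}. Choose a basis $(k,0),(s,k')$ of $\Lambda$ with $k,k'>0$. Then $d=kk'$ and $n=\gcd(k,s,k')$. There are $k'$ horizontal cylinders, all of degree $k$. Exactly $k$ of them are essential, because the horizontal multiplier is 1. If $k=1$, then $(0,1)$ generates $\bbZ^2/\Lambda$, so the curve $(0,1)$ has a single lift, of degree $d$. This is impossible because $1/d<1/3\le1-2/N$. So $k\ge2$.

In this paragraph we compute the lattice of a shear $f_t$. Let $g\co\bbR\to\bbR$ be continuous, with $g(0)=0$ and with slope $t_j$ on each unit interval whose horizontal strip covers the $j$th cylinder. Let $\Phi(x,y)=(x+2g(y),y)$. On those strips $\pi\circ\Phi=T^{t_j}\circ\pi$. Moreover $\Phi$ conjugates the half-turns about the points of $\Lambda$ to the half-turns about the points of the lattice with basis
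\[
(k,0),\quad \Bigl(s+2\sum_j t_j,\ k'\Bigr).
\]
So this is the lattice of $f_t$. If $\gcd(k,s+2\sum_j t_j,k')=n$, then $f_t$ has elementary divisors $(m,n)$ and is completely obstructed. Corollary~\ref{cor:shear} then shows that $k$ divides $\sum_{j\in I}t_j$.

We apply this three times. If some cylinder is inessential, we shear it by $-1$ and shear an essential one by $1$. This gives $k\mid1$, which is false. So all cylinders are essential and $k'=k$. Next we shear one cylinder by $-s$. This replaces $s$ by $-s$, and so $k\mid s$. Hence $\Lambda=k\bbZ^2$ and $m=n=k$. Finally, if $k$ is even, then shearing one cylinder by $k/2$ gives $k\mid k/2$. So $n$ is odd.

It remains to locate $h(P)$ in $S_\Lambda$. A point of $P$ is noncritical if and only if its image under $h$ is represented by a vector in $n\bbZ^2$. For primitive $\gamma$, define the \emph{height} of $x\in\bbR^2$ to be the distance from $\det(\gamma,x)$ to $2n\bbZ$. This is a function $S_\Lambda\to[0,n]$. The $\gamma$-cylinders correspond to the $n$ regions between consecutive integer heights, and each has degree $n$. So $\delta_f(\gamma)=1$ if and only if two points of $h(P)$ have height $0$ and two have height $n$. A noncritical point of $\rho^{-1}(P)$ has height $0$ or $n$ according to the side of $\gamma$ on which its image lies, and these four points have distinct images.

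If $P$ contains no critical point, then all multipliers are 1, contrary to \eqref{eq:normal}.

Suppose that $P$ contains at least two critical points. Since $n$ is odd, there are $x,x'\in\bbZ^2$ which lie over the images of two of them and satisfy $x\equiv(1,0)$ and $x'\equiv(0,1)$ modulo $n$. They represent distinct critical points of $\rho$. Postcompose $h$ with an orientation-preserving homeomorphism which permutes $\rho^{-1}(P)$, preserves images and local degrees on this set, and moves the two given points of $h(P)$ to those represented by $x$ and $x'$. The portrait and the elementary divisors are unchanged. No primitive $\gamma$ has both $\det(\gamma,x)$ and $\det(\gamma,x')$ divisible by $n$. So the new map has no curve with multiplier 1, although it is completely obstructed. This contradicts \eqref{eq:normal}.

Hence $P$ contains exactly one critical point. Let $x\notin n\bbZ^2$ represent its image under $h$. The restriction of $f$ to the other three points is injective, so it extends uniquely to a permutation $\nu$ of $P$. Each partition is induced by two primitive vectors with determinant 2, and these generate $\bbZ^2$ modulo $n$. So each partition equals $[\gamma]$ for some $\gamma$ with $n\nmid\det(\gamma,x)$. For this $\gamma$, the height of $x$ is strictly between $0$ and $n$. So $\gamma$ has an essential lift, which pairs the two noncritical points of $P$ having equal heights. It therefore induces the partition $\nu^{-1}[\gamma]$. Theorem~\ref{thm:hurwitz} gives $\nu^{-1}[\gamma]=[\gamma]$ for all three partitions, and so $\nu\in V$. This is statement 2.

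This proves Theorem~\ref{thm:net}.
\end{proof}

\end{document}
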